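\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs,fullpage}

\newcommand{\calO}{\mathcal{O}}
\newcommand{\wcO}{\widehat{\mathcal{O}}}
\newcommand{\whD}{\widehat{D}}
\newcommand{\whF}{\widehat{F}}
\newcommand{\whK}{\widehat{K}}
\newcommand{\grp}{\mathfrak{p}}
\newcommand{\grf}{\mathfrak{f}}
\newcommand{\grd}{\mathfrak{d}}
\newcommand{\scrK}{\mathscr{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\scc}{\mathrm{sc}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\Nr}{Nr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\SCl}{SCl}
\DeclareMathOperator{\Mass}{Mass}
\DeclareMathOperator{\Vol}{Vol}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
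\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title[Genus invariance of class numbers]{Genus invariance of class numbers for the norm one group of totally definite quaternion algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Xue and Yu gave formulas for the class number $h^1(\calO)$ of the norm one group and for the spinor class number $h_\scc(\calO)$ of a residually unramified order $\calO$ in a totally definite quaternion algebra $D$. They deduced that both numbers are constant on the genus of $\calO$ if $D$ ramifies at a finite prime. We replace this sufficient condition by a necessary and sufficient one, valid for every order. To this end we extend the formulas to all orders, evaluate their local factors at all primes, and determine when the terms that vary in the genus cancel. For hereditary orders we also treat the two numbers separately. In the case of $h^1$, cancellation then occurs precisely for the fields $\Q(\zeta_{12})$, $\Q(\zeta_{21})$ and $\Q(\zeta_{36})$. Finally, $h^1$ is constant on every genus of $D$ if and only if all finite subgroups of $D^\times$ are abelian, and twice the class number of any order is divisible by the narrow class number of the center.
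\end{abstract}

\maketitle

\section{Introduction}

Fix a totally real field $F$ of degree $n$, a totally definite quaternion $F$-algebra $D$, and an $O_F$-order $\calO$ of full rank in $D$, with reduced discriminant $\grd$. A hat denotes the finite adelic completion, and the superscript $1$ denotes the kernel of the reduced norm $\Nr$. The genus of $\calO$ consists of the orders $\calO_x:=D\cap x\wcO x^{-1}$ with $x\in\whD^\times$. The reduced norm maps the ideal class set $\Cl(\calO)=D^\times\backslash\whD^\times/\wcO^\times$, of cardinality $h(\calO)$, onto the \emph{spinor class group}
\[
\SCl(\calO):=\whF^\times/F_+^\times\Nr(\wcO^\times),
\]
where $F_+^\times$ is the group of totally positive elements. Let $\Cl_\scc(\calO)$ be the neutral fiber. We study the two class numbers
\[
h^1(\calO):=\abs{D^1\backslash\whD^1/\wcO^1},\qquad h_\scc(\calO):=\abs{\Cl_\scc(\calO)}.
\]
Unlike $h(\calO)$, they may change when $\calO$ is replaced by $\calO_x$. The fiber over $\Nr(x)$ has $h_\scc(\calO_x)$ elements. Thus $h_\scc$ is constant on the genus exactly when the ideal classes are equally distributed over $\SCl(\calO)$.

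The order $\calO$ is \emph{residually unramified} if there is no finite prime $\grp$ at which the quotient of $\calO_\grp$ by its radical is $O_F/\grp$. For such orders, Xue and Yu expressed $h^1(\calO)$ and $h_\scc(\calO)$ in terms of masses, local embedding numbers and selectivity symbols. Their formulas have the following consequence.

\begin{thm}[{\cite[Theorem 1.3]{XY}}]\label{thm:XY}
If $\calO$ is residually unramified and $D$ ramifies at a finite prime, then $h^1$ and $h_\scc$ are constant on the genus of $\calO$, and the narrow class number $h^+(F)$ divides $h(\calO)$.
\end{thm}

Still for residually unramified orders, Lin and Xue proved that $h(F)$ always divides $h(\calO)$ \cite{LX1}, and they obtained analogous results for type numbers \cite{LX2}. The hypothesis on $\calO$ comes from the selectivity theory of \cite{XY2}; see \cite[Remark 2.9]{XY}. In this paper we drop both hypotheses of Theorem~\ref{thm:XY} and decide exactly when the two class numbers are constant on the genus.

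Some notation is needed. For a CM-extension $K/F$, let $\mu(K)$ be its group of roots of unity, let $\chi_K$ be its quadratic character on $\whF^\times$, and put
\[
w_K:=[O_K^\times:O_F^\times],\qquad m_K:=\abs{\mu(K)}/2 .
\]
The map $\gamma\mapsto\gamma/\bar\gamma$ embeds $O_K^\times/O_F^\times$ into $\mu(K)$. So this quotient is cyclic, and $\mu(K)/\{\pm1\}$ is its subgroup of order $m_K$. If $\gamma$ has order $d>1$ in the quotient, then $\gamma-\bar\gamma$ generates $(1-\zeta_d)O_K$, where $\zeta_d$ is a primitive $d$-th root of unity. Hence $O_F[\gamma]$ is the order
\begin{equation}\label{eq:Ad}
A_d:=O_F+\grf_dO_K,\qquad\text{where}\quad \grf_d\mathfrak{D}_{K/F}=(1-\zeta_d)O_K
\end{equation}
and $\mathfrak D_{K/F}$ is the different. Up to isomorphism, the CM-extensions with $w_K>1$ that embed into $D$ form a finite set $\scrK$ \cite[\S1]{XY}. We fix an embedding of each. For an $O_F$-order $A$ in $K$, define
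\begin{equation}\label{eq:J}
J(A):=\int_{\whK^\times\backslash\{g\in\whD^\times\,\mid\, g^{-1}Ag\subseteq\wcO\}}\chi_K(\Nr(g))\,dg,
\end{equation}
where $\wcO^\times$ and $\widehat O_K^\times$ have volume one. Let $I(A)$ be the same integral without the character. Both are products of local factors, almost all equal to $1$. In Section~\ref{sec:local} these factors are evaluated for every order and at every prime, the dyadic ones included. Lastly, put
\[
\Mass(\calO):=\sum_{[x]\in\Cl(\calO)}\frac1{[\calO_x^\times:O_F^\times]},\qquad
u(\calO):=[F_+^\times\cap\Nr(\wcO^\times):O_F^{\times2}],
\]
and let $\varphi$ be Euler's function.

\begin{thm}\label{thm:formula}
For every $O_F$-order $\calO$ in $D$,
\begin{align*}
h^1(\calO)&=\frac{u(\calO)}{\abs{\SCl(\calO)}}\Big(\Mass(\calO)+\sum_{K\in\scrK}\frac{h(K)}{2w_K}\sum_{1<d\mid m_K}\varphi(d)\big(I(A_d)+J(A_d)\big)\Big),\\
h_\scc(\calO)&=\frac{1}{\abs{\SCl(\calO)}}\Big(\Mass(\calO)+\sum_{K\in\scrK}\frac{h(K)}{2w_K}\sum_{1<d\mid w_K}\varphi(d)\big(I(A_d)+J(A_d)\big)\Big).
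\end{align*}
Put $S_K(m):=\sum_{1<d\mid m}\varphi(d)J(A_d)$. Then $h^1$ (resp.\ $h_\scc$) is constant on the genus of $\calO$ if and only if $S_K(m_K)=0$ (resp.\ $S_K(w_K)=0$) for all $K\in\scrK$.
\end{thm}

The terms of $S_K(m)$ can have either sign, and the main problem is to decide when they cancel.

\begin{defn}
A field $K\in\scrK$ is \emph{active} for the genus of $\calO$ if $J(A_d)\neq0$ for some $d>1$ dividing $w_K$. An active field is \emph{exceptional} if one of the following holds:
\begin{itemize}
\item[(E1)] $K=\Q(\zeta_{12})$ or $K=\Q(\zeta_{36})$, and $\grd$ is prime to $6$;
\item[(E2)] $2^a\,\|\,m_K$ with $a\geq2$, $J(A_{2^{a-1}})=-2J(A_{2^a})$, and $J(A_d)=0$ for all other $d$.
\end{itemize}
\end{defn}

The nonvanishing of $J(A_d)$ is a local condition, made explicit by Proposition~\ref{prop:local}. If $\calO$ is residually unramified, then $K$ is active if and only if it contains an optimally spinor selective order $B$ with $B^\times\neq O_F^\times$ (Corollary~\ref{cor:active}). Our main result is the following.

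\begin{thm}\label{thm:main}
Let $\calO$ be any $O_F$-order in $D$. Then $h^1$ and $h_\scc$ are both constant on the genus of $\calO$ if and only if every active field is exceptional.

Case \textup{(E2)} requires that $\sqrt2\in F$ and that some prime of $F$ of norm $2$ be inert in $F(\sqrt{-1})$. For residually unramified orders it also requires $n=4$, and for Eichler orders it never occurs.
\end{thm}

Example~\ref{ex:E2} shows that (E2) does occur. For hereditary orders, that is, for square-free $\grd$, we can separate the two class numbers. When $K/F$ is unramified at all finite primes, we regard $\chi_K$ also as a character on ideals.

\begin{thm}\label{thm:her}
Suppose that $\calO$ is hereditary. Then $K\in\scrK$ is active if and only if $K$ and $D$ are unramified at all finite primes of $F$ and every prime dividing $\grd$ splits in $K$.
\begin{enumerate}
\item The number $h^1$ is constant on the genus if and only if every active $K$ with $m_K>1$ is one of $\Q(\zeta_{12})$, $\Q(\zeta_{21})$, $\Q(\zeta_{36})$.
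\item The number $h_\scc$ is constant on the genus if and only if every active $K$ satisfies one of the following:
\begin{itemize}
\item $(n,w_K)\in\{(2,12),(6,12),(4,30),(6,36)\}$;
\item $(n,w_K)\in\{(2,4),(2,6),(4,6),(4,10),(6,18)\}$ and $\chi_K(\grf_d)=-1$ for some $d$.
\end{itemize}
\end{enumerate}
\end{thm}

For general orders, ramification of $D$ at a finite prime does not imply genus invariance (Example~\ref{ex:27}). The last theorem gives the exact condition on $D$, and the divisibility that holds without any condition. Write $(K,-1)$ for the algebra $K\oplus Kj$ with $j^2=-1$ and $ja=\bar aj$ for $a\in K$.

\begin{thm}\label{thm:algebra}
\begin{enumerate}
\item The number $h^1$ is constant on every genus of orders in $D$ if and only if every finite subgroup of $D^\times$ is abelian.
\item The number $h_\scc$ is constant on every genus of orders in $D$ if and only if $D\not\simeq(K,-1)$ for all $K\in\scrK$.
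\item For every order $\calO$, the number $2h(\calO)$ is divisible by $\abs{\SCl(\calO)}$, and hence by $h^+(F)$.
\end{enumerate}
\end{thm}

The factor $2$ in (3) cannot be removed: over $F=\Q(\sqrt7)$, where $h^+(F)=2$, there is a maximal order of class number $3$ \cite[\S1]{LX1}.

Several ingredients come from earlier work. The shape $I+J$ in Theorem~\ref{thm:formula} is that of the stabilized trace formula of Labesse and Langlands \cite{LL}, in which $J$ is a $\kappa$-orbital integral. Its counterpart for ternary quadratic forms is due to Kneser \cite{Kn}, Schulze-Pillot \cite{SP} and Xu \cite{Xu}, and Xu decides in terms of Jordan splittings when the representation masses of spinor genera differ. The use of reflections in Section~\ref{sec:local} is borrowed from that theory, and our reduction of lattices is an affine version of Watson's transformations \cite{Wa}. To pass from $h_\scc$ to $h^1$ we use the fiber count in Voight's appendix to \cite{XY}. The algebras $(K,-1)$ appear in the work of Arenas-Carmona on selectivity \cite{AC2}. The key to Theorem~\ref{thm:main} is a lower bound for the growth of the local factors of $J$ with the conductor, uniform in $\calO$ (Proposition~\ref{prop:growth}).

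Two points are left less explicit. For orders that are not residually unramified, we keep (E2) as a relation between computable integers and do not list the local orders satisfying it. For non-hereditary orders, we have no list of the cancellations for $h^1$ alone or $h_\scc$ alone, only the criterion of Theorem~\ref{thm:formula}.

Section~\ref{sec:local} contains the local theory. Theorems~\ref{thm:formula} and~\ref{thm:algebra} are proved in Section~\ref{sec:formula}. Section~\ref{sec:main} is devoted to Theorem~\ref{thm:main}, and Section~\ref{sec:her} to Theorem~\ref{thm:her}.

\section{The local factors}\label{sec:local}

In this section, $k$ is a $p$-adic field with valuation $v$, valuation ring $R$, uniformizer $\pi$ and residue field $\mathbb F_q$. We let $\calO$ be any $R$-order in a quaternion $k$-algebra $D$, and $K\subset D$ be a quadratic \'etale subalgebra, with character $\chi$ and maximal order $O_K=R[\omega]$. For $t\geq0$, denote by $I_t$ and $J_t$ the local integrals as in \eqref{eq:J} for the order $R+\pi^tO_K$. If $K$ is split, then $J_t=I_t$.

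Consider the affine space $H:=\{x\in D\mid\Tr(x)=\Tr(\omega)\}$ and the function $f(x):=\Nr(x)-\Nr(\omega)$ on it. The smooth quadric $Y:=\{f=0\}$ is the conjugacy class of $\omega$. Put
\[
X_t:=Y\cap\pi^{-t}\calO,\qquad \kappa(g^{-1}\omega g):=\chi(\Nr(g))\quad(g\in D^\times).
\]
Normalize the additive measures on $D$, $K$, $k$ so that $\calO$, $O_K$, $R$ have volume one, and let $\mu$ be the fiber measure on $Y$ for the map $(\Tr,\Nr):D\to k^2$. The induced measure on $D^0:=\ker(\Tr)$ gives $\calO\cap D^0$ the volume $[R:\Tr(\calO)]$. We have
\begin{equation}\label{eq:measure}
I_t=\theta\,\mu(X_t),\qquad J_t=\theta\int_{X_t}\kappa\,d\mu,\qquad\text{where }\theta:=\frac{\Vol(O_K^\times)}{\Vol(\calO^\times)}
\end{equation}
is computed with the additive measures. Indeed, give $K^\times\backslash D^\times$ the quotient of $dx/\abs{\Nr(x)}^2$ by $da/\abs{\Nr(a)}$. At $a=\omega$, the map $(g,a)\mapsto g^{-1}ag$ and the map $(\Tr,\Nr):K\to k^2$ both have Jacobian $\abs{(\omega-\bar\omega)^2}$. So the quotient measure is $\mu$, and \eqref{eq:measure} follows by renormalizing.

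Write $D=K\oplus Kj$ with $ja=\bar aj$ for $a\in K$, and put $\epsilon:=\chi(\Nr(j))$. Then $\kappa(\bar x)=\epsilon\kappa(x)$. Since $x\mapsto\bar x$ preserves $X_t$ and $\mu$,
\begin{equation}\label{eq:eps}
J_t=0\quad\text{if }\epsilon=-1.
\end{equation}
Suppose that $K$ is a field. For distinct $x,y\in Y$ we have $x(x-y)=(x-y)\bar y$. The solutions $g$ of $xg=g\bar y$ form a $k(x)$-line spanned by an invertible element. So $x-y$ is invertible, and
\begin{equation}\label{eq:two}
\kappa(x)\kappa(y)=\epsilon\,\chi(\Nr(x-y)).
\end{equation}

An \emph{affine lattice} is a coset $\Lambda=x+M\subset H$ of a full lattice $M\subset D^0$. In affine coordinates $\Lambda\simeq R^3$, the function $f$ is a quadratic polynomial. Let $c=c(\Lambda)$ be the least valuation of its coefficients, and $\bar f$ the reduction of $\pi^{-c}f$ modulo $\pi$. The quadratic part of $\pi^{-c}f$ is the form $Q:=\pi^{-c}\Nr$ on $M$, with reduction $\bar Q$.

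\begin{defn}
We call $\Lambda$ \emph{reduced} if $\bar f$ has degree two and has a nonsingular zero over $\mathbb F_q$. We call it \emph{hyperbolic} if $\bar Q$ contains a hyperbolic plane. We put $\nu(\Lambda):=q^c\Vol(M)$.
\end{defn}

If $\Lambda$ is hyperbolic, then the plane lifts to $M$ by Hensel's lemma and splits off. After a translation, we obtain coordinates in which
\begin{equation}\label{eq:hyp}
\pi^{-c}f=y_1y_2-G(z),\qquad G\in R[z].
\end{equation}
In particular, $\Lambda$ is reduced. If $\Lambda$ is not hyperbolic, then the zeros of $\bar Q$ lie in the radical of its bilinear form. They form a subspace $Z$ of $M/\pi M$, which is nonzero by Chevalley's theorem.

\begin{lem}\label{lem:reduce}
If $X_t\neq\emptyset$, then $H\cap\pi^{-t}\calO$ contains a largest reduced affine lattice $\Lambda_t$, and $X_t=Y\cap\Lambda_t$.
\end{lem}

\begin{proof}
Start with $\Lambda=H\cap\pi^{-t}\calO$, and suppose that it is not reduced. Then either $\bar f$ has degree one, or $\bar f=\bar Q$ after a translation and $\Lambda$ is not hyperbolic. In both cases the zeros of $\bar f$ form a proper affine subspace, on which $\bar f$ restricts to the zero polynomial. Its preimage $\Lambda'\subsetneq\Lambda$ contains $X_t$, and $c(\Lambda')>c(\Lambda)$.

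Let $\Lambda''\subseteq\Lambda$ be reduced. If $c(\Lambda'')=c(\Lambda)$, then the polynomial $\bar f$ of $\Lambda''$ is an affine pullback of that of $\Lambda$, which would make $\Lambda$ reduced. Hence $c(\Lambda'')>c(\Lambda)$ and $\Lambda''\subseteq\Lambda'$. Now replace $\Lambda$ by $\Lambda'$ and repeat. The process stops, because the open subset $X_t$ of $Y$ does not lie in a plane.
\end{proof}

The proof is an algorithm for finding $\Lambda_t$. If $X_t$ is empty but $H\cap\pi^{-t}\calO$ is not, then $v(f)$ is bounded on the latter, and the algorithm ends with a polynomial $\bar f$ without zeros. In view of \eqref{eq:measure} and \eqref{eq:eps}, the next proposition evaluates $I_t$ and $J_t$ in all cases.

\begin{prop}\label{prop:local}
Let $\Lambda$ be a reduced affine lattice, and $X:=Y\cap\Lambda$.
\begin{enumerate}
\item We have $\mu(X)=\alpha\,\nu(\Lambda)$. If $\Lambda$ is not hyperbolic, then $q^2\alpha$ is the number of zeros of $\bar f$, and $\alpha\in\{1,\,2,\,1+q^{-1}\}$. If $\Lambda$ is hyperbolic, then
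\[
\alpha=(1-q^{-1})\int_R\big(1+v(G(z))\big)\,dz .
\]
\item Let $K$ be a field and $\epsilon=1$. Then $\int_X\kappa\,d\mu=0$ unless
\begin{equation}\label{eq:C}
\chi(\Nr(u))=1\quad\text{for all }u\in M\text{ with }v(\Nr(u))=c.
\end{equation}
Assume \eqref{eq:C}. If $\Lambda$ is not hyperbolic, then $\kappa$ is constant on $X$. If $\Lambda$ is hyperbolic, then $K/k$ is unramified and
\[
\int_X\kappa\,d\mu=\kappa(x_0)(1-q^{-1})\nu(\Lambda),
\]
where $x_0$ is any point of $X$ whose coordinate $y_1$ is a unit.
\end{enumerate}
\end{prop}

The integral in (1) is elementary. A root $\xi$ of $G$ contributes
\[
\int_Rv(z-\xi)\,dz=\int_0^bq^{-\max(0,\lceil y\rceil)}\,dy,\qquad\text{where } b:=\sup_{z\in R}v(z-\xi).
\]

\begin{proof}
(1) Suppose that $\Lambda$ is not hyperbolic. Taking a nonsingular zero as the origin, write $\bar f=\lambda+\bar Q$ with $\lambda\neq0$ linear. If $\lambda|_Z\neq0$, then $\bar f$ has $q^2$ zeros. Otherwise $\bar f$ descends to the quotient by $Z$, on which $\bar Q$ is anisotropic. It then has $2q^2$ zeros if $\dim Z=2$, and $(q+1)q$ zeros if $\dim Z=1$. In each case all zeros are nonsingular, so Hensel's lemma gives $\mu(X)$. Note also that the reduction of $X$ meets at least two cosets of $Z$.

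In the hyperbolic case, \eqref{eq:hyp} gives $d\mu=\nu(\Lambda)\abs{y_1}^{-1}dy_1\,dz$. For fixed $z$, the valuation of $y_1$ runs from $0$ to $v(G(z))$, and each value contributes $1-q^{-1}$.

(2) Let $u\in M$ with $v(\Nr(u))=c$. For $x\in\Lambda$, the element $\Tr(x\bar u)=f(x+u)-f(x)-\Nr(u)$ lies in $\pi^cR$. Hence the reflection
\[
x\longmapsto x-\frac{\Tr(x\bar u)}{\Nr(u)}\,u=u\bar xu^{-1}
\]
preserves $X$ and $\mu$. It multiplies $\kappa$ by $\chi(\Nr(u))$, which proves the first assertion.

Assume \eqref{eq:C}. If $\Lambda$ is not hyperbolic, then \eqref{eq:two} shows that $\kappa(x)=\kappa(y)$ whenever $x,y\in X$ reduce to different cosets of $Z$. At least two cosets occur, so $\kappa$ is constant.

If $\Lambda$ is hyperbolic, then $Q$ represents every unit. So \eqref{eq:C} forces $K/k$ to be unramified and $c$ to be even. The basis vectors belonging to $y_1$ and $y_2$ are nilpotent. We may identify $D$ with $M_2(k)$ so that they become $E_{12}$ and a multiple of $E_{21}$. The points with $y_1=y_2=0$ are orthogonal to both vectors and hence diagonal. Therefore $y_1$ is the upper right entry, and $\pi^cG(z)=\Nm_{K/k}(a-\omega)$, where $a$ is the upper left entry. In particular, $v(G(z))$ is even. For $x=g^{-1}\omega g$ and $e=(0,1)^{\mathsf T}$, we have
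\[
y_1=\det(xe,e)=\det(g)^{-1}\det(\omega ge,ge).
\]
Since $k^2$ is a $K$-line, the last factor stays in one coset of $\Nm_{K/k}(K^\times)$. Thus $\kappa=\kappa(x_0)(-1)^{v(y_1)}$. The formula follows, because $\sum_{i=0}^{v(G(z))}(-1)^i=1$ for every $z$.
\end{proof}

Next we compare different conductors.

\begin{prop}\label{prop:growth}
Let $t<t'$, and suppose that $J_t$ and $J_{t'}$ are nonzero. If $K$ is split or ramified, then $J_{t'}/J_t\geq1$. If $K$ is an unramified field extension, then
\[
\abs{J_{t'}/J_t}\geq\frac{q-1}{q+1}\,q^{t'-t}.
\]
\end{prop}

\begin{proof}
In the first case $\kappa$ is constant on $X_{t'}\supseteq X_t$, by Proposition~\ref{prop:local}. So let $K$ be an unramified field extension. Then $\epsilon=1$ and $c(\Lambda_t)$ is even. Fix $x\in X_t$.

Let $\Lambda=x+M$ be any reduced affine lattice with $\bar x\in\Lambda$ and $c(\Lambda)$ even. We claim that there is a lattice $M\subseteq M'\subseteq\pi^{-1}M$ such that $\Lambda'=x+M'$ has the same properties and $\nu(\Lambda')\geq q\,\nu(\Lambda)$. We claim further that $q$ can be replaced by $q^2$ if $\Lambda$ is not hyperbolic and $\alpha=2$.

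If $\Lambda$ is hyperbolic, take $M'=\pi^{-1}M$, which lowers $c$ by $2$. Otherwise $x$ reduces to a nonsingular zero of $\bar f$, so the linear form $u\mapsto\Tr(x\bar u)$ maps $M$ onto $\pi^cR$. Its kernel $P$ lies in the orthogonal complement of $k(x)$. As $\epsilon=1$ and $c$ is even, the nonzero values of $Q$ on $P$ have even valuation.

We check that $P/\pi P$ meets $Z$ nontrivially. If not, then $\bar Q$ is anisotropic on $P/\pi P$, so $M=P\perp Re$ with $e=\beta(x-\bar x)$ and $\beta\in k$. Since $\Nr(x-\bar x)=\Tr(x(\bar x-x))$ is a unit, we get $v(\beta)=c$ and $v(\Nr(e))=2c$. Hence $c\geq0$, while $x-\bar x\in M$ gives $c\leq0$. So $Q(e)$ is a unit and $Z=0$, a contradiction.

Let $P_0\subseteq P$ be the set of elements reducing into $Z$. By parity, $Q(P_0)\subseteq\pi^2R$. Moreover $P_0$ pairs with $M$ into $\pi R$ under the bilinear form of $Q$. Thus $Q$ is integral on $M':=M+\pi^{-1}P_0$, and $x+M'$ is reduced with the same $c$. The index $[M':M]$ is at least $q$. If $\alpha=2$, then $Z=P/\pi P$ and the index is $q^2$. This proves the claim.

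Apply the claim $t'-t$ times, starting from $\Lambda_t$. We obtain a reduced affine lattice $\Lambda^*=x+M^*\subseteq\pi^{-t'}\calO$. By Proposition~\ref{prop:local},
\[
(1+q^{-1})\,\theta\,\nu(\Lambda^*)\geq q^{t'-t}\abs{J_t}.
\]
It remains to show that $\abs{J_{t'}}\geq(1-q^{-1})\,\theta\,\nu(\Lambda^*)$. By Lemma~\ref{lem:reduce} we have $\Lambda^*\subseteq\Lambda_{t'}$. If $\Lambda_{t'}$ is not hyperbolic, then $\abs{J_{t'}}=\theta\mu(X_{t'})\geq\theta\mu(Y\cap\Lambda^*)$, which suffices.

Suppose that $\Lambda_{t'}=x+M_{t'}$ is hyperbolic, with hyperbolic plane $P'\subset M_{t'}$, and put $i:=c(\Lambda^*)-c(\Lambda_{t'})$. The form $Q$ of $M_{t'}$ has unit discriminant on $P'$ and is divisible by $\pi^i$ on $P'\cap M^*$. Therefore $[M_{t'}:M^*]\geq[P':P'\cap M^*]\geq q^i$. This means that $\nu(\Lambda_{t'})\geq\nu(\Lambda^*)$, and Proposition~\ref{prop:local}(2) finishes the proof.
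\end{proof}

Finally, we record the exact values for residually unramified orders in $M_2(k)$. By \cite[Propositions 2.1 and 3.1]{Brz}, such an order is either an Eichler order, or has the form $O_E+\pi^s\mathcal M$ with $s\geq1$, where $E/k$ is the unramified quadratic field extension and $\mathcal M\supset O_E$ is a maximal order. Put $e=1$ in the first case and $e=-1$ in the second. Let $\pi^NR$ be the reduced discriminant, so that $N=2s$ in the second case.

\begin{lem}\label{lem:table}
Let $\calO$ be as above. Suppose that $K$ is split or unramified, and put $\delta:=\chi(\pi)$. Up to a sign independent of $t$,
\[
J_t=\begin{cases}
(\delta q)^t&\text{if }N=0,\\
(1+\delta)\,q^{t+\min(t,s)}&\text{if }N=2s+1,\\
(1+e\delta)\,q^{2t}&\text{if }N=2s>2t,\\
(q+e)\,q^{2s-1}(\delta q)^{t-s}&\text{if }0<N=2s\leq2t.
\end{cases}
\]
If $J_t=0$, then either $I_t=0$, or $N$ is odd and $\delta=-1$.
\end{lem}

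\begin{proof}
We use the Bruhat--Tits tree. The maximal orders containing $R+\pi^tO_K$ form the set $\mathcal T_t$ of vertices within distance $t$ of $\mathcal T_0$, which is a vertex if $\delta=-1$ and an apartment if $\delta=1$ \cite[\S\S2, 4]{AC1}. For $e=1$, the integral $I_t$ counts the oriented paths of length $N$ in $\mathcal T_t$, modulo translations along the apartment if $\delta=1$. Up to a fixed sign, $J_t$ counts them with weight $\delta^i$, where $i$ is the distance from the initial vertex to $\mathcal T_0$.

There are $(q-\delta)q^{i-1}$ vertices to count at distance $i\geq1$, which gives the case $N=0$. For $N=2s\leq2t$, a path lies in $\mathcal T_t$ if and only if its midpoint lies in $\mathcal T_{t-s}$, and each midpoint carries $(q+1)q^{2s-1}$ paths. For $N=2s+1<2t$ the same holds for the central edge, which carries $2q^{2s}$ paths. There are $q^{t-s}$ such edges if $\delta=1$, while for $\delta=-1$ reversing a path changes its weight. For $N>2t$ there are no paths if $\delta=-1$. If $\delta=1$, all but the first and last $t$ steps lie on the apartment, giving $2q^{2t}$ paths.

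Let $e=-1$. An element of $\calO$ outside $R+\pi^s\mathcal M$ generates an order of conductor $\pi^i$, with $i<s$, in a field isomorphic to $E$. An element of $R+\pi^s\mathcal M$ generates an order whose conductor is divisible by $\pi^s$. So for $t\geq s$, the integral $J_t$ is $[\mathcal M^\times:\calO^\times]=(q-1)q^{2s-1}$ times the integral $J_{t-s}$ of $\mathcal M$. For $t<s$, the set $X_t$ is empty if $\delta=1$. If $\delta=-1$, we may take $K=E$. Then $\Lambda_t=H\cap(O_E+\pi^{s-t}\mathcal M)$, with $\alpha=2$, $\nu(\Lambda_t)=q^{2t}$, $\theta=1$ and $\kappa=1$.
\end{proof}

\section{The formulas for $h^1(\calO)$ and $h_\scc(\calO)$}\label{sec:formula}

We return to the global notation of the introduction. The first step is a spinor trace formula for arbitrary orders, extending \cite[Proposition 2.8]{XY}. Put $w_x:=[\calO_x^\times:O_F^\times]$. For an order $A$ in $K\in\scrK$, let $e(A,\calO_x)$ be the number of $F$-embeddings $K\to D$ that map $A$ into $\calO_x$.

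\begin{prop}\label{prop:trace}
We have
\[
\sum_{[x]\in\Cl_\scc(\calO)}\frac{e(A,\calO_x)}{w_x}=\frac{h(K)}{w_K\abs{\SCl(\calO)}}\big(I(A)+J(A)\big).
\]
\end{prop}

\begin{proof}
Let $\mathcal E:=\{y\in\whD^\times\mid y^{-1}Ay\subseteq\wcO\}$ and $B_y:=K\cap y\wcO y^{-1}$. By the Skolem--Noether theorem, the $\calO_x^\times$-conjugacy classes of the embeddings counted by $e(A,\calO_x)$ correspond to the double cosets $K^\times y\wcO^\times$ in $\mathcal E\cap D^\times x\wcO^\times$. The class of $y$ has $w_x/[B_y^\times:O_F^\times]$ members. Thus for every character $\psi$ of $\SCl(\calO)$,
\[
\sum_{[x]\in\Cl(\calO)}\psi(\Nr(x))\frac{e(A,\calO_x)}{w_x}=\sum_{y\in K^\times\backslash\mathcal E/\wcO^\times}\frac{\psi(\Nr(y))}{[B_y^\times:O_F^\times]}.
\]
The group $\whK^\times$ acts on the index set on the right, and the orbit of $y$ has $h(B_y)$ elements. The sum over an orbit vanishes unless $\psi$ is trivial on $\Nr(\whK^\times)$. By class field theory this means that $\psi=1$ or $\psi=\chi_K$. Now
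\[
\frac{h(B_y)}{[B_y^\times:O_F^\times]}=\frac{h(K)}{w_K}\,[\widehat O_K^\times:\widehat B_y^\times],
\]
and the last index is the volume of $\whK^\times\backslash\whK^\times y\wcO^\times$. So the two characters contribute $h(K)I(A)/w_K$ and $h(K)J(A)/w_K$ respectively. If $\chi_K$ is not a character of $\SCl(\calO)$, then it is nontrivial on $\Nr(\wcO^\times)$ and $J(A)=0$. Averaging over $\psi$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Each nontrivial element of $\calO_x^\times/O_F^\times$ generates a copy of a unique $K\in\scrK$, and this copy is the image of two embeddings. The elements of the finite group $\calO_x^1$ are the roots of unity in $\calO_x$. Hence
\begin{align*}
w_x&=1+\frac12\sum_{K\in\scrK}\ \sum_{1<d\mid w_K}\varphi(d)\,e(A_d,\calO_x),\\
[\calO_x^1:\{\pm1\}]&=1+\frac12\sum_{K\in\scrK}\ \sum_{1<d\mid m_K}\varphi(d)\,e(A_d,\calO_x).
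\end{align*}
Divide these identities by $w_x$ and sum over $\Cl_\scc(\calO)$. For every order, the sum of the $1/w_x$ is $\Mass(\calO)/\abs{\SCl(\calO)}$ by \cite[Lemma 3.1]{XY}. With Proposition~\ref{prop:trace}, the first identity gives the formula for $h_\scc(\calO)$.

For $h^1(\calO)$, consider the fiber of the surjection $D^1\backslash\whD^1/\wcO^1\to\Cl_\scc(\calO)$ over $[x]$, where $x\in\whD^1$. Its members are represented by the elements $\beta xu$ with $\beta\in D^\times$, $u\in\wcO^\times$ and $\Nr(\beta)=\Nr(u)^{-1}$. Since $\Nr(D^\times)=F_+^\times$, the norm $\Nr(\beta)$ takes every value in $F_+^\times\cap\Nr(\wcO^\times)$. Two values give the same member if and only if they agree modulo $\Nr(\calO_x^\times)$. So the fiber has
\[
\frac{u(\calO)}{[\Nr(\calO_x^\times):O_F^{\times2}]}=u(\calO)\,\frac{[\calO_x^1:\{\pm1\}]}{w_x}
\]
members, and the second identity gives the formula for $h^1(\calO)$.

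Replacing $\calO$ by $\calO_x$ multiplies $J(A_d)$ by $\chi_K(\Nr(x))$ and changes no other term. The characters $\chi_K$ are distinct and nontrivial, so the last assertion follows from linear independence of characters.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algebra}]
Let $K$ be active for some genus, and write $D=K\oplus Kj$. By \eqref{eq:eps}, the totally positive element $\Nr(j)$ is a local norm from $K$ everywhere. It is thus a global norm, and $D\simeq(K,-1)$.

Conversely, let $D=(K,-1)$ with $K\in\scrK$. Take $\calO=O_K+LO_Kj$, where $L$ is a large power of the product of $w_K$ and the discriminant of $K$. At primes not dividing $L$, the local factor of each $J(A_d)$ is $1$. At primes dividing $L$, the compact sets $X_t$ shrink to $\{\omega,\bar\omega\}$ as the power grows, and $\kappa=1$ near these two points. So $J(A_d)>0$ for all $d$. Hence $h_\scc$ is not constant on this genus, and neither is $h^1$ if $m_K>1$. This proves (2).

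For (1), it remains to see that $D\simeq(K,-1)$ for some $K$ with $m_K>1$ if and only if $D^\times$ has a nonabelian finite subgroup. In one direction, take the group generated by $\mu(K)$ and $j$. In the other, every nonabelian finite subgroup of $\mathrm{SU}(2)$ contains elements $\zeta\neq\pm1$ and $j$ with $j\zeta j^{-1}=\zeta^{-1}$ and $j^2=-1$.

For (3), choose $\xi\in F^\times$ negative at exactly one real place, and $x\in\whD^\times$ with $\Nr(x)=\xi$. By reciprocity, $\chi_K(\xi)=-1$ for every CM-extension $K$. So the terms $J(A_d)$ cancel in $h_\scc(\calO)+h_\scc(\calO_x)$. They also cancel in the average of $h_\scc$ over $\SCl(\calO)$. Therefore
\[
h_\scc(\calO)+h_\scc(\calO_x)=2h(\calO)/\abs{\SCl(\calO)}.
\]
Finally, $\SCl(\calO)$ surjects onto the narrow class group.
\end{proof}

\begin{ex}\label{ex:27}
Let $F=\Q$, $K=\Q(\zeta_3)$, $D=(K,-1)$ and $\calO=O_K+3O_Kj$. Then $\Mass(\calO)=2$ and $\abs{\SCl(\calO)}=2$, and only $K$ contributes to Theorem~\ref{thm:formula}. At the prime $3$ we find $\theta=1$, $\nu(\Lambda_0)=3$ and $\alpha=2$, and \eqref{eq:C} holds. So $I(O_K)=J(O_K)=6$. Thus $h^1=h_\scc$ takes the values $3$ and $1$ on this genus, although $D$ ramifies at $3$.
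\end{ex}

Recall that a quadratic order is \emph{optimally spinor selective} if it embeds optimally into members of some, but not all, spinor genera in the genus.

\begin{cor}\label{cor:active}
Let $\calO$ be residually unramified. Then $J(A_d)\neq0$ if and only if $I(A_d)\neq0$ and
\begin{itemize}
\item[$(*)$] $K$ and $D$ are unramified at all finite primes, and every $\grp$ with $v_\grp(\grd)$ odd splits in $K$.
\end{itemize}
Consequently, $K$ is active if and only if it contains an optimally spinor selective order $B$ with $B^\times\neq O_F^\times$.
\end{cor}

\begin{proof}
Here $\Nr(\wcO^\times)=\widehat O_F^\times$. So $J(A_d)\neq0$ forces $K$ to be unramified at all finite primes, and then \eqref{eq:eps} forces the same for $D$. The first assertion now follows from Lemma~\ref{lem:table}. By \cite[Theorem 2.5 and Lemma 2.7]{XY}, an order $B\subset K$ is selective if and only if $(*)$ holds and $B$ has optimal embeddings into all $\calO_\grp$. Some $B\supseteq A_d$ has such embeddings exactly when $I(A_d)\neq0$.
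\end{proof}

\section{The criterion for genus invariance}\label{sec:main}

This section proves Theorem~\ref{thm:main}. Fix an active field $K$. By Theorem~\ref{thm:formula}, we must show that
\begin{equation}\label{eq:both}
S_K(m_K)=S_K(w_K)=0
\end{equation}
holds if and only if $K$ is exceptional. Put $W:=\abs{\mu(K)}$ and $r:=[K:\Q(\zeta_W)]$, so that $2n=r\varphi(W)$.

We begin with some consequences of \eqref{eq:Ad}. The orders $A_{p^i}$ increase with $i$ and are maximal away from $p$. If $\grp\mid p$ is unramified in $K$, then
\begin{equation}\label{eq:cond}
v_\grp(\grf_{p^i})=v_\grp(p)/\varphi(p^i),\qquad\text{and}\qquad\varphi(p^a)\mid v_\grp(p)\ \text{ whenever }p^a\mid W.
\end{equation}
If $d$ is not a prime power, then $1-\zeta_d$ is a unit. So $A_d=O_K$, and $K/F$ is unramified at all finite primes. Moreover,
\begin{equation}\label{eq:wW}
w_K=W\quad\text{if $w_K$ is not a prime power.}
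\end{equation}
Otherwise $w_K=W/2$, so $\gamma=1+\zeta_W$ is a unit with $\gamma/\bar\gamma=\zeta_W$, a contradiction.

\begin{prop}\label{prop:one}
Suppose that all $d$ with $J(A_d)\neq0$ are powers of one prime $p$. Then \eqref{eq:both} is equivalent to \textup{(E2)}. In that case some prime of norm $2$ is inert in $K$.
\end{prop}

\begin{proof}
Clearly (E2) implies \eqref{eq:both}. Assume \eqref{eq:both}, let $p^a\,\|\,m_K$, and put $T_i:=\varphi(p^i)J(A_{p^i})$. The difference $S_K(w_K)-S_K(m_K)$ has at most one nonzero term, so it has none. Hence $T_1+\dots+T_a=0$, and not all of these terms vanish. Let $T_i$ be the first nonzero one.

Both signs occur among the terms. By Proposition~\ref{prop:growth}, some prime $\grp\mid p$ is therefore inert in $K$. At any such prime, put $t_l:=v_\grp(\grf_{p^l})$. For $l<a$, \eqref{eq:cond} gives
\[
t_l-t_{l+1}=v_\grp(p)/p^l\geq\begin{cases}p-1&\text{if $p$ is odd},\\2^{a-l}&\text{if }p=2.\end{cases}
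\]
Let $l>i$ with $T_l\neq0$. By Proposition~\ref{prop:growth}, every local factor of $J(A_{p^i})/J(A_{p^l})$ has absolute value at least $1$. So this quotient is bounded below, in absolute value, by its factor at one inert prime. If $p$ is odd, we get
\[
\abs{T_l/T_i}\leq p^{l-i}\cdot2p^{-(p-1)(l-i)}\leq2\cdot3^{i-l}.
\]
If $p=2$ and $i\leq a-2$, then $t_i-t_l\geq2(l-i)+2$, and
\[
\abs{T_l/T_i}\leq2^{l-i}\cdot3\cdot2^{-2(l-i)-2}<2^{i-l}.
\]
In both cases $\sum_{l>i}\abs{T_l}<\abs{T_i}$, which is impossible. So $p=2$, $i=a-1$ and $T_{a-1}=-T_a$, which is (E2). At an inert dyadic prime of norm $q$ we then have $q^2(q-1)/(q+1)\leq2$, so $q=2$.
\end{proof}

\begin{prop}\label{prop:several}
Suppose that the $d$ with $J(A_d)\neq0$ are not all powers of one prime. Then \eqref{eq:both} implies \textup{(E1)}.
\end{prop}

\begin{proof}
Here $w_K$ is not a prime power. So $K/F$ is unramified at all finite primes, and $w_K=W=2^bw'$ with $b\geq1$ and $w'>1$ odd. For each $\grp$ there is a $d$ with $J(A_d)\neq0$ and $\grp\nmid\grf_d$. Hence $J(O_K)\neq0$. It follows that $D_\grp$ is split and that $\calO_\grp$ contains a copy of $O_{K_\grp}$. Thus Lemma~\ref{lem:table} applies at every $\grp$, with $N=0$ or $e=\delta$. It shows that for $t\geq1$ the local ratio $\rho_\grp(t):=J_t/J_0$ has the following properties.
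\begin{enumerate}
\item[(a)] It is a nonzero integer. If $q>2$, then $\abs{\rho_\grp(t)}\geq q^t$. If $q$ is odd, then $q^t\mid\rho_\grp(t)$.
\item[(b)] If $\grp$ splits in $K$, then it is a power of $q$, possibly multiplied by $(q+1)/2$.
\item[(c)] We have $\rho_\grp(1)<0$ only if $\grp$ is inert and $N=0$.
\end{enumerate}
Put $\rho_d:=J(A_d)/J(O_K)$, which is $1$ unless $d$ is a prime power. Then
\begin{equation}\label{eq:diff}
S_K(w_K)-S_K(m_K)=2^{b-1}\big(\rho_{2^b}+w'-1\big)J(O_K).
\end{equation}
So \eqref{eq:both} gives $\rho_{2^b}=1-w'$. Note also that $\Nm(\grf_{2^b})=2^{r\varphi(w')/2}$.

\smallskip
\emph{The case $w'>3$.} The residue fields of $K$ at dyadic primes contain $\zeta_{w'}$, so $F$ has no prime of norm $2$. By (a), $2^{r\varphi(w')/2}\leq w'-1$. For an odd prime power $y$, the number $2^{\varphi(y)/2}$ equals $y-1$ if $y=3,5,9$, and exceeds $y$ otherwise. For coprime odd $3\leq y'<y$, induction gives $2^{\varphi(yy')/2}\geq(y-1)^2>yy'$. Hence $r=1$ and $w'\in\{5,9\}$. So $K=\Q(\zeta_W)$, and $b\geq2$ because $K/F$ is unramified at finite primes.

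The ideal $\grf_{2^b}$ is now the only dyadic prime of $F$. By (c), $\calO$ is maximal there, so $\rho_{2^i}>0$ for $i<b$. Since $S_K(m_K)=0$, property (b) shows that some prime dividing $w'$ is inert in $K$. This excludes $w'=5$, because $\sqrt{-1}\in\Q_5$. It also excludes $b\geq3$, because then $K=F(\sqrt{-2})$ and $\sqrt{-2}\in\Q_3$. Thus $W=36$, the ideal $\grf_9$ is an inert prime of norm $3$, and
\[
S_K(18)/J(O_K)=72+2\rho_3+6\rho_9 .
\]
If $N=0$ at this prime, then $(\rho_3,\rho_9)=(-27,-3)$ and the sum vanishes. If $N=4$, then $(\rho_3,\rho_9)=(-81,9)$ and the sum is $-36$. For all other $N$ both ratios are positive. So (E1) holds.

\smallskip
\emph{The case $w'=3$.} If $b=1$, then $S_K(m_K)=2\rho_3J(O_K)\neq0$. So $b\geq2$. Since $\rho_{2^b}=-2$, property (a) shows that all dyadic primes have norm $2$. They are inert, because $\zeta_3\in K$. They also have $N\leq2$, since otherwise $\abs{\rho_\grp(t)}\geq4$ for all $t\geq1$. Thus $\rho_\grp(t+1)=-2\rho_\grp(t)$ for $t\geq1$. With $x:=(-2)^r$, we get $\rho_{2^i}=-2x^{2^{b-i}-1}$ for $1\leq i\leq b$. The equation $S_K(m_K)=0$ becomes
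\begin{equation}\label{eq:rho3}
\rho_3=\sum_{i=1}^{b-1}2^{i-1}\big(x^{2^{b-i}-1}-1\big).
\end{equation}
By (a), $\rho_3$ is divisible by $\Nm(\grf_3)=3^{r2^{b-2}}$. On the other hand, $v_3(x-1)=1+v_3(r)$, and
\[
\rho_3/(x-1)\equiv(b-2)2^{b-1}+1\pmod3 .
\]
For $2\leq b\leq5$ the right side is $1$, $5$, $17$ or $49$. Then $r2^{b-2}\leq1+v_3(r)$, which forces $b=2$ and $r=1$. So $K=\Q(\zeta_{12})$, $\rho_4=-2$ and $\rho_3=-3$. The ideals $\grf_4$ and $\grf_3$ are the two primes dividing $6$, and (c) gives (E1).

It remains to exclude $b\geq6$. The primes above $3$ then split in $K=F(\sqrt{-2})$. Their norms are congruent to $1$ modulo $64$, so they are powers of $3^{16}$ and are congruent to $1$ modulo $85$. By (b), $\rho_3>0$ and $\rho_3\equiv1\pmod{85}$. Positivity in \eqref{eq:rho3} makes $r$ even, so $x\equiv\pm1\pmod5$. If $x\equiv1$, then $5\mid\rho_3$, which is false. Hence $x\equiv-1\pmod5$ and $r\equiv2\pmod4$. Now \eqref{eq:rho3} gives $2-2^b\equiv1\pmod5$, so $b$ is even. Modulo $17$ we have $x^2\equiv-1$, and multiplying \eqref{eq:rho3} by $x$ gives
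\[
x\equiv-1-(2^{b-1}-1)x\pmod{17}.
\]
That is, $2^{b-1+r}\equiv2^4\pmod{17}$. This is impossible, as $b-1+r$ is odd and $2$ has order $8$ modulo $17$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The two propositions show that \eqref{eq:both} makes $K$ exceptional, and that (E2) implies \eqref{eq:both}. Suppose that (E1) holds. The local factors of $J(A_d)$ away from $6$ do not depend on $d$, so $J(O_K)\neq0$, and Lemma~\ref{lem:table} gives the ratios $\rho_d$. For $\Q(\zeta_{12})$ we have $(\rho_2,\rho_3,\rho_4)=(4,-3,-2)$. For $\Q(\zeta_{36})$ we have $(\rho_2,\rho_3,\rho_9,\rho_4)=(64,-27,-3,-8)$. In both cases $S_K(m_K)=0$, and then $S_K(w_K)=0$ by \eqref{eq:diff}.

Now assume (E2). Then $\zeta_8\in K$, so $\sqrt2\in F$ and $K=F(\sqrt{-1})$. Proposition~\ref{prop:one} provides the inert prime of norm $2$. Suppose further that $\calO$ is residually unramified. Since $A_2\subseteq A_{2^a}$, Corollary~\ref{cor:active} gives $J(A_2)\neq0$, so $a=2$. The factor of $J(A_2)/J(A_4)$ at a dyadic prime is $J_{2t}/J_t$ with $t=v_\grp(2)/2\geq2$. By Lemma~\ref{lem:table}, its absolute value is at least $q^t$, unless $q=2$, $e=\delta=-1$ and $N=2t+2$, in which case it is $2^{t-1}$. The product of these factors is $-2$. So there is a single dyadic prime, and it has $q=2$, $t=2$, $e=-1$ and $N=6$. In particular, $n=4$ and $\calO$ is not an Eichler order.
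\end{proof}

\begin{ex}\label{ex:E2}
Let $F=\Q(\sqrt2,\sqrt{35})$ and $K=F(\sqrt{-1})=F(\sqrt{-35})$. Then $2O_F=\grp^4$, the prime $\grp$ is inert in $K$, and $m_K=4$. If a unit $\gamma$ satisfied $\gamma/\bar\gamma=\zeta_8$, then $(1+\zeta_8)/\gamma\in O_F$ would have norm $\pm2$. This cannot happen, since $y^2-35z^2=\pm2$ has no solution modulo $5$. So $w_K=4$. For $\calO=O_K+\grp^3O_Kj$ in $(K,-1)$, Lemma~\ref{lem:table} gives $J(A_4)=32$ and $J(A_2)=-64$. Thus $K$ satisfies (E2).
\end{ex}

\section{The criterion for hereditary orders}\label{sec:her}

Throughout this section, $\grd$ is a product of $\tau\geq0$ distinct primes. The description of the active fields in Theorem~\ref{thm:her} follows from Corollary~\ref{cor:active} and Lemma~\ref{lem:table}. For an active $K$, the lemma also gives $S_K(m)=\pm2^\tau C(m)$, where
\begin{equation}\label{eq:Cm}
C(m):=\sum_{1<d\mid m}\varphi(d)\chi_K(\grf_d)\Nm(\grf_d).
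\end{equation}
By Proposition~\ref{prop:trace}, the sign is $+$ exactly when $O_K$ embeds into some $\calO_x$ with $[x]\in\Cl_\scc(\calO)$. Thus the variable part of each class number is known in closed form.

\begin{proof}[Proof of Theorem~\ref{thm:her}]
We have to find the zeros of $C(m)$ for $m\in\{m_K,w_K\}$ with $m>1$. Let $W$ and $r$ be as in Section~\ref{sec:main}. Write $C(m)=C_0+\sum_{p\mid m}C_p$, where for $p^a\,\|\,m$
\[
C_p:=\sum_{i=1}^a\varphi(p^i)\,\chi_K(\grf_{p^i})\,p^{n/\varphi(p^i)}.
\]
Here $0\leq C_0<m$, and $C_0=0$ only if $m$ is a prime power. Note that $\grf_{p^i}=\grf_{p^{i+1}}^p$.

For odd $p$, all terms of $C_p$ have the sign $\chi_K(\grf_p)$. Since $\varphi(p^a)\mid n$ by \eqref{eq:cond}, each term is at most a third of the preceding one in absolute value. So
\begin{equation}\label{eq:Cp}
(p-1)p^{n/(p-1)}\leq\abs{C_p}<\tfrac32(p-1)p^{n/(p-1)}.
\end{equation}
For $p=2$, the first term is $2^n$, as $\grf_2=2O_F$. Only the last term can be negative, and it is at most the preceding one in absolute value. Hence $C_2\geq2^n-2^{n/2+1}\geq0$, and $C_2=0$ exactly when $a=n=2$ and $\chi_K(\grf_4)=-1$. This settles the case where $m$ is a prime power. It gives the entry $(2,4)$ for $m=w_K$. It gives nothing for $m=m_K$, because $\Q(\zeta_8)/\Q(\sqrt2)$ ramifies at $2$.

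From now on, let $m$ not be a prime power, and assume that $C(m)=0$. Then $\chi_K(\grf_p)=-1$ for some odd $p$. Write $W=p^aW'$ with $p\nmid W'$, and suppose that $W'>2$. Then $K_0:=\Q(\zeta_W)$ is unramified at all finite primes over its maximal real subfield $F_0$. Let $\mathfrak a$ be the product of the primes of $F_0$ above $p$. We have $\grf_{p^a}=\mathfrak aO_F$, so $\chi_{K_0}(\mathfrak a)^r=-1$. Thus $r$ is odd, and these primes are inert in $K_0$ and odd in number. Their number is then the index of $\langle p\rangle$ in $(\Z/W'\Z)^\times$, so this group has a cyclic Sylow $2$-subgroup. We conclude that
\begin{equation}\label{eq:shape}
W=2p^a,\qquad\text{or}\qquad W\in\{4p^a,\,2p^a\ell^b\}\ \text{ and $r$ is odd},
\end{equation}
where $\ell$ is another odd prime. We claim that $n\leq6$.

Suppose first that $m$ is even. By \eqref{eq:Cp}, $\abs{C_3}<3^{n/2+1}$, and $\abs{C_p}<6\cdot5^{n/4}$ for $p\geq5$. For $n\geq12$ the second bound is the smaller one, and their sum is less than $2^n-2^{n/2+1}$. For $n=10$, only $3$ and $11$ can occur, and they contribute at most $486+110<960$. For $n=8$, condition \eqref{eq:shape} allows only one of $3$ and $5$, which contributes at most $162<224$. In all these cases $C(m)>0$. As $n$ is even, $n\leq6$.

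Suppose next that $m=p^a\ell^b$ is odd, and rename the primes so that $p<\ell$. Then $n=k(p-1)(\ell-1)/2$, where $k=rp^{a-1}\ell^{b-1}$ is odd, and $C_0<kp\ell$. By \eqref{eq:Cp},
\begin{equation}\label{eq:ineq}
(p-1)\,p^{k(\ell-1)/2}<\tfrac32(\ell-1)\,\ell^{k(p-1)/2}+kp\ell .
\end{equation}
Since $p^{\ell-1}>\ell^{p-1}$, the failure of \eqref{eq:ineq} for one $k$ implies its failure for all larger $k$. For $k=1$ it fails when $(p,\ell)=(3,11)$ or $(5,7)$. It also fails when $p\geq7$ and $\ell=p+2$: after division by $\ell^{(p-1)/2}$, the left side exceeds $p(p-1)/3$, while the right side is less than $(3p+5)/2$. Starting from these cases, each replacement of $\ell$ by $\ell+2$ multiplies the left side by $p$, and the right side by at most
\[
\frac{\ell+1}{\ell-1}\Big(1+\frac2\ell\Big)^{(p-1)/2}<p .
\]
Only $(p,\ell)=(3,5)$ and $(3,7)$ remain, and for these \eqref{eq:ineq} fails at $k=3$. So $k=1$ and $n\leq6$, as claimed.

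Finally, we list the pairs $(n,W)$ with $n\leq6$ allowed by \eqref{eq:shape}. We omit $(4,20)$, for which $\chi_K(\grf_5)=1$. In the first table $W=2p^a$ and $\chi_K(\grf_p)=-1$, and the last row applies only if $w_K=W$. In the second table the signs are read off from $\Q(\zeta_W)$, because $r$ is odd.
\[
\begin{array}{c|cccccc}
(n,W)&(2,6)&(4,6)&(6,6)&(4,10)&(6,14)&(6,18)\\ \hline
C(W/2)&-6&-18&-54&-20&-42&-72\\
C(W)&0&0&12&0&28&0
\end{array}
\]
\[
\begin{array}{c|cccccc}
(n,W)&(2,12)&(6,12)&(6,28)&(6,36)&(4,30)&(6,42)\\ \hline
d\text{ with }\chi_K(\grf_d)=-1&3,4&3,4&7&3,4,9&3,5&3\\
C(W/2)&0&12&28&0&-30&0\\
C(W)&0&0&56&0&0&84
\end{array}
\]
The zeros of $C(m_K)=C(W/2)$ belong to $\Q(\zeta_{12})$, $\Q(\zeta_{36})$ and $\Q(\zeta_{21})$, which proves (1). By \eqref{eq:wW}, the zeros of $C(W)$, together with the entry $(2,4)$ found above, give the list in (2).
\end{proof}

\end{document}
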